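\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\noindent\textit{Proof: }}{\hfill$\diamond$\medbreak}
\def\pa{\partial}
\def\Om{\Omega}
\def\om{\omega}
\def\ga{\gamma}
\def\al{\alpha}
\def\ka{\kappa}
\def\eps{\varepsilon}
\def\ls{\lesssim}
\def\D{\mathrm{d}}
\def\E{\mathrm{e}}
\def\I{\mathrm{i}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}

\begin{document}

\centerline{\Large\bf The Fourier Singular Complement Method}
\medskip
\centerline{\Large\bf in axisymmetric domains:}
\medskip
\centerline{\Large\bf minimal data regularity and arbitrary order}
\vskip1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ciarlet, Jung, Kaddouri, Labrunie and Zou proved that the Fourier Singular Complement Method for the Poisson problem in an axisymmetric domain has the error $O(h+N^{-1})$, provided the datum has two derivatives in the angular variable. We determine the exact number of derivatives that their algorithm needs, and find that it is less than $1/4$. After a change of one parameter, square integrable data suffice. We then construct a version of any order $m$, which uses a quasi-uniform mesh and a fixed finite family of explicit singular functions. Its error is $O(h^m+N^{-m})$ for data in $H^{m-1}$, unless an angle of the domain is exceptional, and for data in $H^{m-1+\eps}$ whatever the angles. An exception of this kind is shown to be unavoidable.
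\end{abstract}

\section{Introduction}

The \emph{Singular Complement Method} (SCM) \cite{AsCS98,CiHe03} compensates for the reentrant corners of a plane domain by adding singular functions to a finite element space. Ciarlet, Jung, Kaddouri, Labrunie and Zou \cite{PartI,PartII} combined it with a Fourier expansion, in order to solve $-\Delta u=f$ in prismatic and axisymmetric domains. The resulting \emph{Fourier Singular Complement Method} (FSCM) was later carried over to Maxwell's equations \cite{CiLa11}. For $\mathbb P_1$ elements of size $h$ and the Fourier modes $|k|\le N$, the main theorem of \cite{PartII} reads
\begin{equation}\label{old}
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})\big\{\|f\|_{L^2(\Om)}+\|\pa_\theta^2f\|_{L^2(\Om)}\big\}.
\end{equation}
The mesh is not refined, and the same singular functions serve for all the modes $|k|\ge2$.

\medbreak

Several other methods are available. The Fourier finite element method was analysed by Mercier and Raugel \cite{MeRa82}. On meshes graded towards the edges, Heinrich \cite{Hein96} obtained the order $O(h+N^{-1})$ for $f\in L^2(\Om)$. Li \cite{Li11} treated elements of higher degree on graded meshes, for the axisymmetric mode. Without grading, Nkemzi and Jung \cite{NkJu20} recover the optimal rate by a postprocessing based on extraction formulae for the edge flux intensity functions; see also Kim and Kweon \cite{KiKw09} for prisms. First order convergence is thus known for other algorithms. We know of no proof that the FSCM attains it for $L^2$ data. Nor do we know of any result of arbitrary order, for non-axisymmetric data, on quasi-uniform meshes.

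\medbreak

This article provides both. First, the algorithm of \cite{PartII} satisfies \eqref{old} \emph{without} the term $\pa_\theta^2f$, once the threshold beyond which it drops the singular part is taken of order $h^{-1}$. With the original threshold, it needs exactly $(1-\al)(1-\al_0)<1/4$ angular derivatives, where $\pi/\al$ is the reentrant angle and $\al_0\in(1/2,\al)$ is a parameter of the algorithm (Theorem~\ref{th:first}). Second, and this is the main result, a Galerkin variant with $\mathbb P_m$ elements satisfies
\begin{equation}\label{new}
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})^m\,\|f\|_{H^{m-1}(\Om)}
\end{equation}
for every $m\ge1$ outside an explicit discrete set of singular exponents (Theorem~\ref{th:main}). For the remaining $m$, the estimate holds with $H^{m-1+\eps}(\Om)$ on the right. Any number of edges is allowed, as well as conical vertices, and the discrete space is the same for all $|k|\ge m$.

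\medbreak

Several of the tools are borrowed. Enriched Galerkin spaces are classical \cite{StFi73}. Subtracting from a singular function its interpolant is the device of Babu\v ska and Banerjee \cite{BaBa12}, and truncating it by a piecewise linear ramp is that of Fries \cite{Frie08}. Parameter-dependent splittings, and the dilation which produces them, come from the theory of edge singularities \cite{Daug88}, \cite[\S2.5]{Gris92}. The work done here consists in obtaining error bounds which lose no power of $k$, although the singular functions do not depend on $k$.

\medbreak

Section~2 fixes the setting. In Section~3 we split each Fourier coefficient of the solution, to any order and uniformly in $k$. Section~4 contains the interpolation estimates near the axis. The two-dimensional discrete problems are analysed in Section~5. In Section~6 we sum over the modes and examine the sharpness of the results.

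\section{The Poisson problem and its Fourier modes}

\subsection{Geometry and notations}

Let $(r,\theta,z)$ be the cylindrical coordinates. Let $\om\subset\{r>0\}$ be a simple polygon whose closure meets the axis exactly along one side $\ga_a$, and let $\ga_b$ be the union of the other sides. The rotation of $\om$ generates a domain $\Om$, in which we consider the problem: \emph{Find $u\in H^1_0(\Om)$ such that}
\begin{equation}\label{poisson}
-\Delta u=f\quad\mbox{in }\Om .
\end{equation}

At each corner of $\om$ we use polar coordinates $(\rho,\phi)$, with a subscript if necessary. An off-axis corner $e$, or \emph{edge}, has the sides $\phi=0$ and $\phi=\pi/\al_e$, where $\al_e>1/2$ and $\al_e\ne1$. The angle $\phi$ is extended continuously to $\overline\om\setminus\{e\}$. At an end $c$ of $\ga_a$, or \emph{vertex}, $\phi$ is measured from $\ga_a$ and the opening is $\vartheta_c\in(0,\pi)$. Note that $\phi_c<\pi$ on $\overline\om\setminus\{c\}$.

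We choose the unit of length so that the discs of radius $10$ about the corners are disjoint and meet $\om$ in sectors, and so that those about the edges do not meet the axis. We fix a smooth function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. It serves in the analysis only.

The constants implied by $\ls$ and $\approx$ may depend on $\om$, on the fixed exponents and parameters, and on the regularity and quasi-uniformity constants of the meshes. They never depend on $h$, $N$, $k$ or $f$.

\subsection{Fourier coefficients and weighted norms}

We write $f=(2\pi)^{-1/2}\sum_kf^k(r,z)\,\E^{\I k\theta}$, and set throughout
\[
\ka=\max(1,|k|).
\]
The norm of $L^2(\om,r^\tau\D r\D z)$ is denoted $\|\cdot\|_{0,\tau}$. For $\tau=1$, the space is $L^2_1(\om)$ and its scalar product is $(\cdot\,|\,\cdot)$. The Sobolev spaces built on it are $H^n_1(\om)$, with semi-norms $|w|_{n,1}=\|D^nw\|_{0,1}$, where $D^n$ collects the derivatives of order $n$ in $(r,z)$. Regularity in $\theta$ is measured by
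\[
\|f\|_{h^\sigma(\Om)}^2=\sum_k\ka^{2\sigma}\|f^k\|_{0,1}^2,\qquad\sigma\ge0 .
\]

We equip $H^t(\Om)$, $t\ge0$, with a rotation invariant Hilbert norm, obtained by interpolation if $t$ is not an integer. Put $\|w\|_{t,(k)}=(2\pi)^{-1/2}\|w\,\E^{\I k\theta}\|_{H^t(\Om)}$. Then
\begin{equation}\label{parseval}
\|f\|_{H^t(\Om)}^2=\sum_k\|f^k\|_{t,(k)}^2,\qquad \ka^t\|w\|_{0,1}\ls\|w\|_{t,(k)} .
\end{equation}
The identity holds because rotations act unitarily. The inequality holds for integer $t$ because $\pa_\theta$ is a smooth vector field in $\mathbb R^3$, and then by interpolation.

Costabel, Dauge and Hu \cite[Thm~1.1]{CoDH} prove that the $H^{n-\ell}_1(\om)$ norm of $(|k|/r)^\ell w$ is at most $C_n\|w\|_{n,(k)}$, for $0\le\ell\le\min(|k|,n)$. In particular $|w|_{n,1}\ls\|w\|_{n,(k)}$ for all $k$. The Leibniz rule and an induction on $i$ also give
\begin{equation}\label{cdh}
\big\|(|k|/r)^\ell D^iw\big\|_{0,1}\ls\|w\|_{n,(k)}\qquad\mbox{if }\ell+i\le n\le|k| .
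\end{equation}

\subsection{The problems in the meridian section}

Let $V_{(k)}=\{w:w\,\E^{\I k\theta}\in H^1_0(\Om)\}$; this space is the same for all $k\neq0$. Let
\[
\Delta_k=\pa_r^2+\frac1r\pa_r+\pa_z^2-\frac{k^2}{r^2},\qquad
a_k(w,v)=\int_\om\Big(r\,\nabla w\cdot\nabla\overline v+\frac{k^2}r\,w\overline v\Big)\,\D r\,\D z,
\]
and $\|w\|_{(k)}^2=a_k(w,w)$. Then $|v|_{H^1(\Om)}^2=\sum_k\|v^k\|_{(k)}^2$ for $v\in H^1(\Om)$. Problem \eqref{poisson} decouples \cite{BeDM99} into: \emph{Find $u^k\in V_{(k)}$ such that}
\begin{equation}\label{modek}
a_k(u^k,v)=(f^k\,|\,v)\qquad\forall v\in V_{(k)} .
\end{equation}
We write $u^k=A_k^{-1}f^k$. Taking $v=u^k$, and using the Poincar\'e inequality if $k=0$, we get
\begin{equation}\label{energy}
\ka\,\|u^k\|_{(k)}+k^2\|u^k\|_{0,-1}\ls\|f^k\|_{0,1},
\end{equation}
the second term being absent for $k=0$. Every Galerkin approximation of $u^k$ obeys the same bound. Together with \eqref{parseval}, this gives
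\begin{equation}\label{tail}
\|u^k\|_{(k)}\ls\ka^{-s}\|f^k\|_{s-1,(k)},\qquad s\ge1 .
\end{equation}

\section{Regular-singular decompositions of any order}

\subsection{Edges}

Fix an edge $e$, and write $\al=\al_e$, $\zeta=\rho\,\E^{\I\phi}$ and $\Sigma_R=\{0<\rho<R,\ 0<\phi<\pi/\al\}$. The exponents of $e$ form the set
\[
\cE_e=\{j\al+n:\ j\ge1,\ n\ge0\mbox{ integers}\}.
\]
For $\ga\in\cE_e$, let $\cP_\ga$ be spanned by the functions
\[
\zeta^{\ga-n}\,\overline\zeta{}^{\,n}(\log\zeta)^\ell,\qquad 0\le n\le\ga,\quad0\le\ell\le\ga/2\quad(n,\ell\mbox{ integers}),
\]
and their conjugates. Let $\cP^0_\ga$ be the subspace of functions which vanish for $\phi=0$ and $\phi=\pi/\al$. The \emph{singular space} of order $t$ is
\[
\cS^e_t=\bigoplus_{\ga\in\cE_e,\ \ga\le t}\cP_\ga^0 .
\]
It has finite dimension, and $\|\cdot\|$ denotes any fixed norm on it. It is invariant under the dilations
\[
S\mapsto S^\ka,\qquad S^\ka(\rho,\phi)=S(\ka\rho,\phi).
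\]
This invariance is the reason why one space will suit all the modes.

We use the classical expansion in a sector; see \cite[\S\S5 and 14]{Daug88}, or \cite[\S5.1]{Gris85} for integer $s$. Let $s\ge1$ not be a multiple of $\al$, and let $R'<R$. If $U\in H^1(\Sigma_R)$ vanishes on the two sides and $\Delta U\in H^{s-1}(\Sigma_R)$, there are numbers $c_j$ such that
\begin{equation}\label{sector}
\Big\|U-\sum_{0<j\al<s}c_jS_j\Big\|_{H^{s+1}(\Sigma_{R'})}+\sum_j|c_j|\ls\|\Delta U\|_{H^{s-1}(\Sigma_R)}+\|U\|_{H^1(\Sigma_R)} .
\end{equation}
Here $S_j=\Im\,\zeta^{j\al}$ if $j\al$ is not an integer. Otherwise $j\al\ge2$ and
\begin{equation}\label{logsing}
S_j=\Im(\zeta^{j\al}\log\zeta)-b_j\,(\Im\,\zeta)^{j\al},
\end{equation}
where $b_j$ makes $S_j$ vanish for $\phi=\pi/\al$. In both cases $S_j\in\cP^0_{j\al}$.

\begin{lemma}\label{lem:alg}
(i) Each element of $\cP_\ga$ is the plane Laplacian of an element of $\cP^0_{\ga+2}$.

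\noindent(ii) Let $t>0$, $t\notin\cE_e$, let $g$ range over a bounded subset of $C^\infty(\overline\Sigma_R)$, and let $S\in\cS^e_s$. Then $gS=W+S'$, with $S'\in\cS^e_t$ and $\|W\|_{H^{t+1}(\Sigma_R)}+\|S'\|\ls\|S\|$.
\end{lemma}
\begin{pf}
(i) By conjugation, it is enough to treat $\zeta^{\ga-n}\overline\zeta{}^{\,n}(\log\zeta)^\ell$. Put $\delta=\ga+2$ and $\beta=\pi/\al$. As $\Delta=4\pa_\zeta\pa_{\overline\zeta}$, one integration in each variable gives a preimage in $\cP_\delta$. Its traces on the sides are $\rho^\delta$ times polynomials of degree at most $\ell$ in $x=\log\rho$. We cancel the trace on $\phi=0$ by a harmonic function $\zeta^\delta A(\log\zeta)$, with $\deg A\le\ell$. For a polynomial $B$, the harmonic function $\zeta^\delta B(\log\zeta)-\overline\zeta{}^{\,\delta}B(\log\overline\zeta)$ vanishes on $\phi=0$, and its trace on $\phi=\beta$ is $\rho^\delta$ times
\[
\E^{\I\delta\beta}B(x+\I\beta)-\E^{-\I\delta\beta}B(x-\I\beta).
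\]
This operation on $B$ preserves the degree if $\sin\delta\beta\ne0$, and lowers it by exactly one otherwise. So some $B$ of degree at most $\ell+1\le\delta/2$ cancels the second trace.

(ii) Let $n=\lceil t\rceil+1$, and subtract from $g$ its Taylor polynomial of degree $n-1$ at the corner. The product of the remainder by $S$ has bounded derivatives up to the order $n$. Multiplication by $\zeta$ or $\overline\zeta$ maps $\cP^0_\ga$ into $\cP^0_{\ga+1}$. Hence the product of the polynomial by $S$ is a finite sum of elements of spaces $\cP_\ga^0$. Those with $\ga<t$ make up $S'$, and those with $\ga>t$ belong to $H^{t+1}(\Sigma_R)$.
\end{pf}

\begin{lemma}\label{lem:edge}
Let $s\ge1$, $s\notin\cE_e$, $R'<R$, and let $V$ range over a bounded subset of $C^\infty(\overline\Sigma_R)$. Assume that $U\in H^1(\Sigma_R)$ vanishes on the two sides and that $-\Delta U+VU=F$. Then there is $S\in\cS^e_s$ such that
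\[
\|U-S\|_{H^{s+1}(\Sigma_{R'})}+\|S\|\ls\|F\|_{H^{s-1}(\Sigma_R)}+\|U\|_{H^1(\Sigma_R)} .
\]
\end{lemma}
\begin{pf}
If $s\le2$, then $VU\in H^{s-1}$ and \eqref{sector} applies. If $s>2$, neither $s-1$ nor $s-2$ lies in $\cE_e$. By induction, $U=W_1+S'$ on a sector of intermediate radius, with $W_1\in H^s$ and $S'\in\cS^e_{s-1}$. Lemma~\ref{lem:alg}, with $t=s-2$, gives $VS'=W_2+\Delta S''$, where $W_2\in H^{s-1}$ and $S''\in\cS^e_s$. Therefore
\[
\Delta(U-S'')=VW_1+W_2-F\in H^{s-1},
\]
and we apply \eqref{sector} to $U-S''$. At each step, the norms are bounded by the right-hand side of the claimed inequality.
\end{pf}

\subsection{Vertices}

Fix a vertex $c$ with $\vartheta_c\ne\pi/2$. Let $H^k_\nu=\rho^\nu P_\nu^{-|k|}(\cos\phi)$, where $P_\nu^{-|k|}$ is the associated Legendre function. Then $H_\nu^k\E^{\I k\theta}$ is harmonic in $\{\phi<\pi\}\subset\mathbb R^3$. Put
\[
\Lambda_k=\{\nu>0:P_\nu^{-|k|}(\cos\vartheta_c)=0\},\qquad \cE_c=\bigcup_k\big(\Lambda_k+\tfrac12\big).
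\]
The numbers $\nu(\nu+1)$, $\nu\in\Lambda_k$, are the Dirichlet eigenvalues of the spherical cap in the mode $k$. Comparison with the whole sphere shows that $\nu>|k|$, and that $\Lambda_0$ has at most one element in $(0,1]$. These zeros in $\nu$ are simple. Indeed, for $y=P_\nu^{-|k|}(\cos\phi)$, Green's formula gives $(2\nu+1)\int_0^{\vartheta_c}y^2\sin\phi\,\D\phi=|\sin\phi\ \pa_\nu y\ \pa_\phi y|_{\phi=\vartheta_c}$.

If $\nu\in\Lambda_k$ is an integer, we also define
\[
L^k_\nu=\pa_\nu H_\nu^k-b\,r^{|k|}(\rho\cos\phi)^{\nu-|k|},
\]
where $b$ makes $L^k_\nu$ vanish for $\phi=\vartheta_c$. Let $\cS^c_{k,t}$ be spanned by the functions $H^k_\nu$ and $L^k_\nu$ with $\nu\in\Lambda_k$ and $\nu+1/2\le t$. Its elements are smooth on $\overline\om\setminus\{c\}$, and vanish on $\ga_a$ if $k\ne0$. Moreover $\cS^c_{k,t}=\{0\}$ for $|k|\ge t$. If $\vartheta_c=\pi/2$, the boundary of $\Om$ is flat at $c$, and we set $\cE_c=\emptyset$ and $\cS^c_{k,t}=\{0\}$.

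\begin{lemma}\label{lem:vertex}
Let $q\ge1$ be an integer, $q\le s<q+1/2$ and $s\notin\cE_c$. There is $S\in\cS^c_{k,s}$ such that
\[
\|(u^k-S)\,\E^{\I k\theta}\|_{H^{q+1}(\Om\cap\{\rho<3\})}+\|S\|\ls\|f^k\|_{s-1,(k)} .
\]
\end{lemma}
\begin{pf}
We work in three dimensions, so that the constants do not depend on $k$. The flat case is the usual boundary regularity. Otherwise we use Kondrat'ev's theorem \cite{Kond67}, which states the following. Let $v$ be $H^1$ near $c$ and vanish on the cone, and let $\rho^{|\beta|-s+1}\pa^\beta\Delta v\in L^2$ for $|\beta|\le q-1$. Then $v$ is the sum of a combination of the $H^l_\nu\E^{\I l\theta}$, with $\nu\in\Lambda_l$ and $\nu+1/2<s$, and of a remainder $v_R$ such that $\rho^{|\beta|-s-1}\pa^\beta v_R\in L^2$ for $|\beta|\le q+1$. The corresponding estimate holds in any smaller neighbourhood. In particular $v_R\in H^{q+1}$.

By Hardy's inequality, $f^k\E^{\I k\theta}$ satisfies the weighted hypothesis once its Taylor polynomial of degree $q-3$ at $c$ is removed (nothing is removed if $q\le2$). Let $Q\neq0$ be a homogeneous component of that polynomial. It is of mode $k$, and has a degree $n-2\ge|k|$ with $n\le q-1$. Choose a homogeneous polynomial $P$ of degree $n$ and mode $k$ such that $-\Delta P=Q$. Its trace on the cone is a multiple of $\rho^n\E^{\I k\theta}$. If $n\notin\Lambda_k$, we cancel this trace with the harmonic polynomial $H_n^k\E^{\I k\theta}$. If $n\in\Lambda_k$, we cancel it with the harmonic function $\pa_\nu H_\nu^k|_{\nu=n}\E^{\I k\theta}$, whose trace is not zero since the zero is simple.

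So $Q$ is the datum of a solution which is a polynomial, plus possibly a multiple of $L^k_n\E^{\I k\theta}$. We subtract these solutions from $u^k\E^{\I k\theta}$, apply Kondrat'ev's theorem, and project on the mode $k$.
\end{pf}

\subsection{A splitting which is uniform in the mode}

Let $\cE$ be the union of all the sets $\cE_e$ and $\cE_c$. It is locally finite. We call a pair $(q,s)$ \emph{admissible} if
\[
q\ge1\mbox{ is an integer},\qquad q\le s<q+\tfrac12,\qquad s\notin\cE,\qquad (q,s]\cap\cE=\emptyset .
\]
Thus $(q,q)$ is admissible when $q\notin\cE$, and $(q,s)$ is always admissible for $s>q$ close enough to $q$. For an admissible pair, the singular spaces of orders $q$ and $s$ coincide.

\begin{theorem}\label{th:split}
Let $(q,s)$ be admissible. For every $k$, the solution to \eqref{modek} can be written as
\[
u^k=w+\sum_e\chi(\ka\rho_e)\,S_e^\ka+\sum_c\chi(\rho_c)\,S_c,
\]
with $w\in V_{(k)}$, $S_e\in\cS^e_q$, $S_c\in\cS^c_{k,q}$, and
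\[
\|w\|_{q+1,(k)}+\ka^s\sum_e\|S_e\|+\sum_c\|S_c\|\ls\|f^k\|_{s-1,(k)} .
\]
\end{theorem}
\begin{pf}
Put $M=\|f^k\|_{s-1,(k)}$, and take the $S_c$ from Lemma~\ref{lem:vertex}. In the part of $\Om$ where $\rho_e>2$ for all $e$, the edge terms vanish. There, the $H^{q+1}$ bound on $w\,\E^{\I k\theta}$ follows from that lemma, and from three-dimensional elliptic regularity in the interior and at smooth boundary points.

Now fix an edge $e$, and write $\widehat v(X)=v(e+X/\ka)$. As $r\approx1$ for $\rho_e<8$, we have for integer $n$ and $R\le8$
\begin{equation}\label{scale}
\|v\,\E^{\I k\theta}\|_{H^n(\Om\cap\{\rho_e<R\})}^2\approx\sum_{i\le n}\ka^{2(n-i)}|v|_{H^i(\Sigma_R)}^2=\ka^{2n-2}\,\|\widehat v\|_{H^n(\Sigma_{R\ka})}^2 .
\end{equation}
The function $U=\widehat r^{\,1/2}\,\widehat u^k$ solves
\[
-\Delta U+VU=F,\qquad V=\frac{k^2-1/4}{\ka^2\,\widehat r^{\,2}},\qquad F=\ka^{-2}\,\widehat r^{\,1/2}\widehat f^k .
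\]
All the derivatives of $V$ and of $\widehat r^{\,\pm1/2}$ are bounded on $\Sigma_{8\ka}$, uniformly in $k$. By \eqref{scale}, $\|F\|_{H^n(\Sigma_{8\ka})}\ls\ka^{-n-1}\|f^k\|_{n,(k)}$ for every integer $n$. Interpolating the linear map $f\mapsto F|_{\Sigma_8}$, and using \eqref{tail} for $U$, we obtain
\[
\|F\|_{H^{s-1}(\Sigma_8)}+\|U\|_{H^1(\Sigma_{8\ka})}\ls\ka^{-s}M,\qquad\|F\|_{H^{q-1}(\Sigma_{8\ka})}\ls\ka^{-q}M .
\]
We apply Lemma~\ref{lem:edge} to $U$, and then Lemma~\ref{lem:alg}(ii) with $g=\widehat r^{\,-1/2}$ and $t=s$. This yields $S_e\in\cS^e_q$ such that
\[
\|\widehat u^k-S_e\|_{H^{q+1}(\Sigma_3)}+\|S_e\|\ls\ka^{-s}M .
\]
Next, we cover $\Sigma_{3\ka}\setminus\Sigma_2$ by discs of a fixed small radius, with bounded overlap. Summing the interior and flat boundary estimates on these discs gives
\[
\|U\|_{H^{q+1}(\Sigma_{3\ka}\setminus\overline\Sigma_2)}\ls\|F\|_{H^{q-1}(\Sigma_{8\ka})}+\|U\|_{H^1(\Sigma_{8\ka})}\ls\ka^{-q}M .
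\]
Hence $\widehat w=\widehat u^k-\chi S_e$ satisfies $\|\widehat w\|_{H^{q+1}(\Sigma_{3\ka})}\ls\ka^{-q}M$. By \eqref{scale} with $n=q+1$, this is the required bound in $\{\rho_e<3\}$. Finally, $w\in V_{(k)}$ because all the other terms belong to that space.
\end{pf}

\section{Interpolation estimates}

We consider shape-regular, quasi-uniform triangulations of $\om$, with largest diameter $h\le1/2$. Fix $m\ge1$, and let $\Pi_h$ be the Lagrange interpolation operator of degree $m$. Let $V^h_k\subset V_{(k)}$ be the space of continuous, piecewise $\mathbb P_m$ functions which vanish on $\ga_b$, and also on $\ga_a$ if $k\ne0$. For a closed triangle $T$, put $r_T=\max_Tr$; clearly $r_T\gtrsim h$. The first lemma is a version of the estimates of \cite{MeRa82,Li11} in which the dependence on $k$ is explicit.

\begin{lemma}\label{lem:interp}
Let $1\le q\le m$ and $w\in H_1^{q+1}(T)$. Then $w$ is continuous on $T$. Let $b$ be affine, with $0\le b\le1$ on $T$. If $k\ne0$, assume that $b$ or $w$ vanishes on $T\cap\ga_a$. Then
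\[
\|b\,(w-\Pi_hw)\|_{(k),T}\ls h^q\Big(1+\frac{|k|h}{r_T}\Big)\,|w|_{q+1,1,T}.
\]
\end{lemma}
\begin{pf}
A mesh vertex $x$ off the axis satisfies $r(x)\gtrsim h$. Indeed, its hat function vanishes on $\ga_a$ and has a gradient $O(h^{-1})$, while $x$ is joined to $\ga_a$ in $\overline\om$ by a path of length $O(r(x))$. So, if $T$ does not meet the axis, then $r\approx r_T$ on $T$ and the unweighted estimates give the result.

Otherwise $r_T\approx h$, and by scaling we may assume $h=1$. Let $B$ be the disc concentric with the incircle of $T$, of half its radius. Let $Q$ be the Taylor polynomial of $w$ of degree $q$, averaged over $B$. For $x$ inside $T$ and $y$ in the convex hull $C_x$ of $\{x\}\cup B$, we have $r(y)\gtrsim|x-y|$. Sobolev's representation formula \cite[Ch.~4]{BrSc08} then gives
\begin{align*}
|(w-Q)(x)|+|\nabla(w-Q)(x)|&\ls\int_{C_x}|x-y|^{-1}\,|D^{q+1}w(y)|\,\D y\\
&\ls\int_T|x-y|^{-3/2}\,r(y)^{1/2}\,|D^{q+1}w(y)|\,\D y .
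\end{align*}
The last kernel is locally in $L^{6/5}(\mathbb R^2)$. By Young's inequality, $\|w-Q\|_{W^{1,3}(T)}\ls|w|_{q+1,1,T}$.

Since $W^{1,3}(T)\subset C^{0,1/3}(T)$, the function $w$ is continuous and $\Pi_h$ is bounded on $W^{1,3}(T)$. As $\Pi_hQ=Q$, the same $W^{1,3}$ bound holds for $v=b\,(w-\Pi_hw)$. This controls the gradient term. If $k\ne0$, then $v$ vanishes on $T\cap\ga_a$, and the distance from $x\in T$ to this set is $O(r(x))$. Therefore $|v|\ls r^{1/3}|w|_{q+1,1,T}$, which controls $\int_T|v|^2/r$.
\end{pf}

We shall sum these estimates when $|k|h\ls1$. The factor in brackets is then bounded if $r_T>1$, and $\sum_{r_T\le1}r_T^{-2}\int_Tr\ls|\log h|$. So, if $b$ is continuous and the hypotheses hold on each triangle,
\begin{equation}\label{sum}
\|b\,(w-\Pi_hw)\|_{(k)}\ls h^q\Big(|w|_{q+1,1}+|k|h\,|\log h|^{1/2}\sup_{r\le1}|D^{q+1}w|\Big).
\end{equation}
The same holds on any union of triangles.

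\begin{lemma}\label{lem:regular}
For $1\le q\le m$, $k\in\mathbb Z$ and $w\in V_{(k)}$, there holds
\[
\inf_{v\in V_k^h}\|w-v\|_{(k)}\ls h^q\,\|w\|_{q+1,(k)} .
\]
\end{lemma}
\begin{pf}
We may assume that the right-hand side is finite. Then $w$ is continuous. It vanishes on $\ga_b$, and also on $\ga_a$ if $k\neq0$, since $\|w\|_{0,-1}<\infty$. If $|k|\le q$, we take $v=\Pi_hw$ and apply Lemma~\ref{lem:interp} with $b=1$.

If $|k|\ge q+1$, let $w_1=\chi(r/(|k|h))\,w$ and $w_2=w-w_1$. The derivative of order $\ell$ of the cut-off is $O(r^{-\ell})$, and $1\le2h|k|/r$ on its support. So \eqref{cdh} gives
\[
\|w_1\|_{(k)}\ls h^q\Big(\big\|(|k|/r)^q\nabla w\big\|_{0,1}+\big\|(|k|/r)^{q+1}w\big\|_{0,1}\Big)\ls h^q\|w\|_{q+1,(k)},
\]
as well as $|w_2|_{q+1,1}\ls\|w\|_{q+1,(k)}$. Wherever $w_2$ is not identically zero on $T$, we have $r_T\ge|k|h$. By Lemma~\ref{lem:interp}, the choice $v=\Pi_hw_2$ gives the result.
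\end{pf}

\section{The discrete problems in the meridian section}

\subsection{The first order algorithm}\label{sec:algo}

In \S\S\ref{sec:algo} and~\ref{sec:coef}, $m=1$ and the geometry is that of \cite{PartII}. There is one reentrant edge $e$, with $\al=\al_e\in(1/2,1)$ and $a=r(e)$. There is one \emph{sharp} vertex $c$, at which $\nu=\min\Lambda_0<1/2$. The other vertex contributes no element of $\cE$ in $(0,1]$. In particular the pair $(1,1)$ is admissible.

We put $j=\min(|k|,2)$ and $\mu=k^2-j^2$. Terms with the superscript $c$ are present for $k=0$ only. The principal parts and their interpolation errors are
\[
\varphi^j=(r/a)^j\rho_e^\al\sin(\al\phi_e),\quad\varphi^c=H^0_\nu,\qquad\psi_h^j=\varphi^j-\Pi_h\varphi^j,\quad\psi_h^c=\varphi^c-\Pi_h\varphi^c .
\]
Theorem~\ref{th:split} takes the form
\begin{equation}\label{split1}
u^k=w+\lambda_kZ_k+\lambda^c\chi(\rho_c)\varphi^c,\qquad Z_k=\chi(\ka\rho_e)\,\rho_e^\al\sin(\al\phi_e),
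\end{equation}
with $\|w\|_{2,(k)}+\ka^{1-\al}|\lambda_k|+|\lambda^c|\ls\|f^k\|_{0,1}$.

The dual singular functions $p^0,p^1,p^2,p^c$ are defined by $\Delta_jp^j=0$, $\Delta_0p^c=0$ and
\[
p^j-\chi(\rho_e)\rho_e^{-\al}\sin(\al\phi_e)\in V_{(j)},\qquad p^c-\chi(\rho_c)\rho_c^{-\nu-1}P_\nu(\cos\phi_c)\in V_{(0)} .
\]
Since $-\Delta_ju^k=f^k-\mu r^{-2}u^k$, Green's formula gives the usual extraction formulae \cite[\S3]{PartII}:
\[
\lambda_k=\frac{(f^k-\mu r^{-2}u^k\,|\,p^j)}{a\pi},\qquad\lambda^c=\frac{(f^0\,|\,p^c)}{d_\nu},
\]
where $d_\nu=(1+2\nu)\int_0^{\vartheta_c}P_\nu(\cos\phi)^2\sin\phi\,\D\phi$. In \cite[Lemma~5.1 and \S5.4]{PartII}, approximations $p_h^j$ and $p_h^c$ are constructed, for which
\begin{equation}\label{dual}
\sum_{j=0}^2\|p^j-p^j_h\|_{0,1}+\|p^c-p^c_h\|_{0,1}+\|p^2-p^2_h\|_{0,-1}\ls h^{1/2}.
\end{equation}
The exponents obtained there are larger, but \eqref{dual} is all that we shall use.

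Fix $C^\star>0$ and a threshold $K$ with $2\le K\le C^\star h^{-1}$. The constants below do not depend on $K$.

\medbreak
\noindent\underline{\bf First order algorithm.}

\smallskip
\noindent\underline{\bf Step 1.} Compute the Galerkin approximation $z^k_h\in V_k^h$ of $u^k$ (needed only if $\mu\neq0$), and set
\[
\lambda_k^h=\frac{(f^k-\mu r^{-2}z_h^k\,|\,p_h^j)}{a\pi}\ \mbox{ if }|k|<K,\qquad\lambda^h_k=0\ \mbox{ if }|k|\ge K,\qquad\lambda^{c,h}=\frac{(f^0\,|\,p^c_h)}{d_\nu}.
\]
\underline{\bf Step 2.} Find $u_h^k\in\lambda_k^h\psi_h^j+\lambda^{c,h}\psi_h^c+V^h_k$ such that $a_k(u_h^k,v)=(f^k\,|\,v)$ for all $v\in V_k^h$.
\medbreak

This is the algorithm of \cite[\S5]{PartII}, where the threshold is
\begin{equation}\label{oldK}
K=C^\star h^{-1/(2-\al_0)},\qquad\mbox{for a fixed }\al_0\in(1/2,\al).
\end{equation}
Indeed, each discrete primal singular function of that paper belongs to $\delta_h\psi_h+V_k^h$, where $\delta_h$ is $\|p_h\|_{0,1}^2$ divided by $a\pi$ or by $d_\nu$. Its coefficient $c^h_k$ satisfies $c_k^h\delta_h=\lambda_k^h$.

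\subsection{Approximation of $\lambda_k$ and $u^k$ at the first order}\label{sec:coef}

Let $R_k$ be the $a_k$-orthogonal projection onto $V_k^h$. It is defined on all functions with $\|v\|_{(k)}<\infty$, whatever their trace on $\ga_b$, and $\|(I-R_k)v\|_{(k)}\le\|v\|_{(k)}$. Step~2 says that $R_ku_h^k=R_ku^k$, whence
\begin{equation}\label{errorid}
u^k-u_h^k=(I-R_k)\big(u^k-\lambda_k^h\psi_h^j-\lambda^{c,h}\psi_h^c\big).
\end{equation}

\begin{lemma}\label{lem:first}
If $|k|h\le C^\star$, then $\|\psi_h^j\|_{(k)}\ls h^\al$, $\|\psi^c_h\|_{(0)}\ls h^{\nu+1/2}$, and
\begin{equation}\label{ideal}
\big\|(I-R_k)(u^k-\lambda_k\psi_h^j-\lambda^c\psi_h^c)\big\|_{(k)}\ls h\,\|f^k\|_{0,1}.
\end{equation}
If moreover $k\ne0$, then for all $g\in L^2_1(\om)$
\begin{equation}\label{plain}
\|(I-R_k)A_k^{-1}g\|_{(k)}\ls h^\al\ka^{\al-1}\|g\|_{0,1}.
\end{equation}
\end{lemma}
\begin{pf}
By scaling, the triangles within a distance $h$ of $e$ contribute $O(h^\al+|k|h^{1+\al})$ to $\|\psi^j_h\|_{(k)}$. On the others we use \eqref{sum} and $|D^2\varphi^j|\ls\rho_e^{\al-2}$, which gives $O(h^\al+h|\log h|^{1/2})$. The function $\psi_h^c$ is treated in the same way, using $r\le\rho_c$ and $\nu<1/2$.

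To prove \eqref{ideal}, we consider the three terms of \eqref{split1}. Lemma~\ref{lem:regular} applies to $w$. Next, put $Y=\varphi^j-Z_k$, so that
\[
Z_k-\psi_h^j=\Pi_hZ_k-(Y-\Pi_hY),\qquad\Pi_hZ_k\in V_k^h .
\]
We have $|D^2Y|\ls\rho_e^{\al-1}$ for $\ka\rho_e<1$, and $|D^2Y|\ls\rho_e^{\al-2}$ elsewhere. Also, $Y$ vanishes on $\ga_a$ if $k\ne0$. By \eqref{sum} and $\ka^\al h\ls h^{1-\al}$,
\[
\|Y-\Pi_hY\|_{(k)}\ls h\big(\ka^{1-\al}+\ka h|\log h|^{1/2}\big)\ls h\,\ka^{1-\al}.
\]
The factor $\ka^{1-\al}$ is compensated by $\lambda_k$. The vertex term is handled likewise, with the smooth function $Y=(1-\chi(\rho_c))\varphi^c$.

Finally, \eqref{ideal} and the bounds on $\lambda_k$ and $\psi^j_h$ give \eqref{plain}, because $h\ls h^\al\ka^{\al-1}$.
\end{pf}

In view of \eqref{errorid}, an error of order $h^{1-\al}$ on $\lambda_k$ is acceptable. The next lemma provides this accuracy up to $|k|\approx h^{-1}$.

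\begin{lemma}\label{lem:coef}
We have $|\lambda^c-\lambda^{c,h}|\ls h^{1/2}\|f^0\|_{0,1}$ and, for $|k|<K$,
\[
|\lambda_k-\lambda_k^h|\ls\big(h^{1/2}+h^{2\al}\ka^{3\al-1}\big)\|f^k\|_{0,1}\ls h^{1-\al}\|f^k\|_{0,1}.
\]
\end{lemma}
\begin{pf}
The last inequality follows from $\ka\ls h^{-1}$ and $\al>1/2$. If $\mu=0$, the others follow from \eqref{dual}. So let $|k|\ge3$, and write $p=p^2$, $\rho=\rho_e$ and $\xi=u^k-z^k_h=(I-R_k)u^k$. Then
\[
a\pi(\lambda_k-\lambda_k^h)=(f^k\,|\,p-p_h)-\mu\,(r^{-2}z_h^k\,|\,p-p_h)-\mu\,(\xi\,|\,r^{-2}p).
\]
By \eqref{energy}, $\mu\|z_h^k\|_{0,-1}\ls\|f^k\|_{0,1}$. So \eqref{dual} bounds the first two terms by $Ch^{1/2}\|f^k\|_{0,1}$.

For the third term, we need two properties of $p$. The definition of $p$ and the Poincar\'e inequality give $\|p\|_{L^2(\Sigma_t)}\ls t^{1-\al}$ for $t\le8$. Local estimates for $\Delta_2p=0$ on dyadic annuli then yield $|D^np|\ls\rho^{-\al-n}$ for $\rho\le3$. Besides, $(1-\chi(\rho))p\in H^2_1(\om)$, by Theorem~\ref{th:split} applied in the mode $2$ to this function, which vanishes near $e$.

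We now cut $p$ at the scale $1/\ka$. Let
\[
p'=\chi(\ka\rho)\,p,\qquad p''=p-p'\in V_{(k)},\qquad g=\mu r^{-2}p'+\Delta_2p'' .
\]
Then $\mu r^{-2}p=-\Delta_kp''+g$. As $\Delta_2p''$ is supported in $\{1\le\ka\rho\le2\}$, the two properties of $p$ give
\[
\|g\|_{0,1}+|p''|_{2,1}\ls\ka^{1+\al}.
\]
We apply Lemma~\ref{lem:interp} to $p''$. The factor $1+|k|h/r_T$ is bounded if $r_T>1$. It is $O(\ka)$ on the other triangles, where $p''=p$ does not depend on $k$. Hence $\|p''-\Pi_hp''\|_{(k)}\ls h\ka^{1+\al}\ls h^\al\ka^{2\al}$. By \eqref{plain}, $(I-R_k)A_k^{-1}g$ obeys the same bound. Galerkin orthogonality, and \eqref{plain} applied to $\xi$, finally give
\[
|\mu\,(\xi\,|\,r^{-2}p)|=\big|a_k\big(\xi,(I-R_k)(p''+A_k^{-1}g)\big)\big|\ls h^\al\ka^{\al-1}\cdot h^\al\ka^{2\al}\,\|f^k\|_{0,1}.
\]
\end{pf}

\begin{theorem}\label{th:mode1}
The first order algorithm satisfies
\[
\|u^k-u_h^k\|_{(k)}\ls
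\begin{cases}h\,\|f^k\|_{0,1}&\mbox{if }|k|<K,\\ (h+h^\al\ka^{\al-1})\,\|f^k\|_{0,1}&\mbox{if }|k|\ge K.\end{cases}
\]
\end{theorem}
\begin{pf}
For $|k|<K$, combine \eqref{errorid} with Lemmas~\ref{lem:first} and~\ref{lem:coef}. For $|k|\ge K$, we have $u^k_h=R_ku^k$. We then use \eqref{plain} if $|k|h\le C^\star$, and \eqref{energy} otherwise.
\end{pf}

The corresponding bound in \cite[Thm~5.1]{PartII} is $k^2h\,\|f^k\|_{0,1}$.

\subsection{Approximation of $u^k$ at any order}\label{sec:high}

We return to an arbitrary polygon $\om$ and an arbitrary degree $m$. For each corner $x$, let $b_h^x$ be the continuous, piecewise affine function which is $0$ at the mesh vertices lying on a closed side of $\om$ not containing $x$, and $1$ at all the other mesh vertices. For a singular function $S$ attached to $x$, we put
\[
B_hS=b_h^x\,(S-\Pi_hS).
\]
The factor $b_h^x$ differs from $1$ in a single layer of triangles, where it enforces the boundary condition. The discrete space is
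\[
X_k^h=V_k^h+\sum_eB_h\cS^e_m+\sum_cB_h\cS^c_{k,m}\ \subset\ V_{(k)} .
\]

\noindent\underline{\bf Algorithm of order $m$.} Find $u_h^k\in X^h_k$ such that
\begin{equation}\label{galerkin}
a_k(u_h^k,v)=(f^k\,|\,v)\qquad\forall v\in X_k^h .
\end{equation}

The number of added functions is bounded in terms of $\om$ and $m$. For $|k|\ge m$ the space does not depend on $k$, so the matrix of \eqref{galerkin} is $\mathsf A+k^2\mathsf M$ with fixed $\mathsf A$ and $\mathsf M$. No threshold and no dual singular function are involved.

\begin{lemma}\label{lem:sing}
Let $(q,s)$ be admissible, $q\le m$ and $|k|h\le1$. Then, in the norm $\|\cdot\|_{(k)}$,
\begin{align*}
\operatorname{dist}\big(\chi(\ka\rho_e)S^\ka,X_k^h\big)&\ls h^q\ka^s\|S\|&&\mbox{for }S\in\cS^e_q,\\
\operatorname{dist}\big(\chi(\rho_c)S,X_k^h\big)&\ls h^q\|S\|&&\mbox{for }S\in\cS^c_{k,q}.
\end{align*}
\end{lemma}
\begin{pf}
For an edge, put $Z=\chi(\ka\rho)S^\ka$ and $Y=S^\ka-Z$. By dilation invariance, $v=\Pi_hZ+B_hS^\ka$ belongs to $X_k^h$. Since $b^e_h=1$ on the triangles which meet the support of $Z$,
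\[
Z-v=-b_h^e\,(Y-\Pi_hY).
\]
All the exponents of $\cS^e_q$ are less than $s$, hence less than $s-\eps$ for some $\eps\in(0,1)$. The function $Y$ vanishes for $\ka\rho\le1$, and elsewhere
\[
|D^{q+1}Y|\ls\ka^{q+1}(\ka\rho)^{s-\eps-q-1}\|S\| .
\]
As $s\ge q$, it follows that
\[
|Y|_{q+1,1}^2\ls\ka^{2q}\|S\|^2\int_1^{\ka\operatorname{diam}\om}t^{2(s-q)}\,t^{-1-2\eps}\,\D t\ls\ka^{2s}\|S\|^2 .
\]
For $r\le1$ we have $\rho\approx1$, so $|D^{q+1}Y|\ls\ka^{s-\eps}\|S\|$ there. Moreover $\ka^{1-\eps}h|\log h|^{1/2}\le h^\eps|\log h|^{1/2}\ls1$. As $b_h^e$ vanishes on $\ga_a$, \eqref{sum} applies and gives the first bound.

For a vertex, we argue in the same way with $Z=\chi(\rho)S$. Now $|k|<q$ unless $S=0$, and $Y=S-Z$ is smooth on $\overline\om$ and vanishes on $\ga_a$ if $k\ne0$. So Lemma~\ref{lem:interp} gives the second bound.
\end{pf}

\begin{theorem}\label{th:modem}
Let $(q,s)$ be admissible and $q\le m$. For all $k\in\mathbb Z$, the solution to \eqref{galerkin} satisfies
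\[
\|u^k-u_h^k\|_{(k)}\ls h^q\,\|f^k\|_{s-1,(k)} .
\]
\end{theorem}
\begin{pf}
The error is the distance from $u^k$ to $X_k^h$. If $|k|h>1$, we bound it by $\|u^k\|_{(k)}$ and use \eqref{tail}. Otherwise we split $u^k$ by Theorem~\ref{th:split}, and apply Lemma~\ref{lem:regular} to $w$ and Lemma~\ref{lem:sing} to the other terms.
\end{pf}

\section{Convergence of the Fourier Singular Complement Method}

For either algorithm and any $N\ge1$, the approximate solution to \eqref{poisson} is
\[
u_h^{[N]}=\frac1{\sqrt{2\pi}}\sum_{|k|\le N}u_h^k(r,z)\,\E^{\I k\theta}.
\]
No relation between $h$ and $N$ is assumed. By \eqref{tail} and \eqref{parseval}, we have for all $s\ge1$
\begin{equation}\label{total}
|u-u_h^{[N]}|_{H^1(\Om)}^2\ls\sum_{|k|\le N}\|u^k-u_h^k\|_{(k)}^2+N^{-2s}\|f\|_{H^{s-1}(\Om)}^2 .
\end{equation}

\begin{theorem}\label{th:first}
Consider the first order algorithm, in the setting of \S\ref{sec:algo}.

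\noindent(i) If $K=C^\star h^{-1}$, then for all $f\in L^2(\Om)$
\[
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})\,\|f\|_{L^2(\Om)} .
\]
(ii) If $K$ is the original threshold \eqref{oldK}, the estimate
\[
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})\,\|f\|_{h^\sigma(\Om)}
\]
holds if and only if $\sigma\ge(1-\al)(1-\al_0)$.
\end{theorem}
\begin{pf}
Theorem~\ref{th:mode1} and \eqref{total} give, for any $\sigma\ge0$,
\[
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})\|f\|_{L^2(\Om)}+h^\al K^{\al-1-\sigma}\|f\|_{h^\sigma(\Om)} .
\]
Taking $\sigma=0$ proves (i). With \eqref{oldK}, the quantity $h^\al K^{\al-1-\sigma}$ is $O(h)$ exactly when $\sigma\ge(1-\al)(1-\al_0)$. This proves the sufficiency in (ii).

For the necessity, take $k=\lceil K\rceil$ and $u=Z_k\E^{\I k\theta}$, with $Z_k$ as in \eqref{split1}. Since $\rho^\al\sin(\al\phi)$ is harmonic in the plane, scaling gives $\|\Delta_kZ_k\|_{0,1}\ls k^{1-\al}$. Thus $\|f\|_{h^\sigma(\Om)}\ls K^{1-\al+\sigma}$. Let $T$ be a triangle with the vertex $e$. As $kh\to0$, we have $Z_k=\rho^\al\sin(\al\phi)$ on $T$ for small $h$. The gradient of this function is homogeneous and not constant. By scaling and shape regularity, its $L^2(T)$ distance to the constants is at least $ch^\al$. But the computed $k$-th mode is affine on $T$. So, for every $N$,
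\[
|u-u_h^{[N]}|_{H^1(\Om)}\gtrsim h^\al\gtrsim h^\al K^{\al-1-\sigma}\|f\|_{h^\sigma(\Om)} .
\]
It remains to take $N\ge h^{-1}$ and to let $h\to0$.
\end{pf}

We now come to the main result.

\begin{theorem}\label{th:main}
Let $\om$ be any polygon as in Section~2, and let $m\ge1$. Let $s=m$ if $m\notin\cE$, and let $s>m$ be arbitrary otherwise. For all $f\in H^{s-1}(\Om)$, the algorithm of order $m$ satisfies
\[
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})^m\,\|f\|_{H^{s-1}(\Om)} .
\]
If $1\notin\cE$, it also satisfies
\[
\|u-u_h^{[N]}\|_{L^2(\Om)}\ls(h+N^{-1})^{m+1}\,\|f\|_{H^{s-1}(\Om)} .
\]
\end{theorem}
\begin{pf}
By Theorem~\ref{th:modem}, \eqref{total} and \eqref{parseval}, every admissible pair $(q,s)$ with $q\le m$ gives
\begin{equation}\label{allq}
|u-u_h^{[N]}|_{H^1(\Om)}\ls(h+N^{-1})^q\,\|f\|_{H^{s-1}(\Om)} .
\end{equation}
Decreasing $s$ if necessary, we may assume that $(m,s)$ is admissible. This proves the first estimate.

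Next, $u_h^{[N]}$ is the $H^1_0(\Om)$-orthogonal projection of $u$ onto $\bigoplus_{|k|\le N}X_k^h\,\E^{\I k\theta}$. Let $\xi=u-u_h^{[N]}$, and let $v$ solve \eqref{poisson} with the datum $\xi$. If $1\notin\cE$, we may apply \eqref{allq} to $v$ with $q=s=1$. Hence
\[
\|\xi\|_{L^2(\Om)}^2=\int_\Om\nabla\big(v-v_h^{[N]}\big)\cdot\nabla\overline\xi\ls(h+N^{-1})\,\|\xi\|_{L^2(\Om)}\,|\xi|_{H^1(\Om)},
\]
which gives the second estimate.
\end{pf}

\begin{remark}\rm
We have $1\in\cE$ only if a vertex has the borderline opening, for which $\min\Lambda_0=1/2$. The set $\cE$ contains no integer at all if the $\al_e$ are irrational and the $\vartheta_c$ avoid a countable set. On the other hand, an edge with a right angle puts every $m\ge2$ in $\cE$. The order is then still $m$, for data in $H^{m-1+\eps}(\Om)$.
\end{remark}

\begin{remark}\rm
For $N\approx h^{-1}$ there are $n\approx h^{-3}$ unknowns, and \eqref{new} is the rate $n^{-m/3}$. A standard argument shows that no space $X\subset H^1(\Om)$ of dimension $n$ does better, or does as well with less regular data. Take $n+1$ disjointly supported copies of a bump function at the scale $n^{-1/3}$. Some non-zero combination $u$ of them is orthogonal to $X$ for the $H^1$ semi-norm, and it satisfies $|u|_{H^1(\Om)}\gtrsim n^{-(t+1)/3}\|\Delta u\|_{H^t(\Om)}$ for each $t\ge0$.
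\end{remark}

Our last result shows that the restriction on $s$ cannot simply be dropped, even with another choice of singular functions.

\begin{theorem}\label{th:exc}
Assume that $m$ is a multiple of some $\al_e$, or that $m\in\cE_c$ for some vertex. Then there is a mode $k$ with the following property. For any spaces $Y^h\subset V_{(k)}$ of bounded dimension, there is no constant $C$ such that, along a sequence $h\to0$,
\[
\inf_{v\in V_k^h+Y^h}\|u^k-v\|_{(k)}\le C\,h^m\,\|f^k\|_{m-1,(k)}\qquad\mbox{for all }f^k .
\]
\end{theorem}
\begin{pf}
We first construct, for large $L$, a non-zero function $v_L\in V_{(k)}\cap C^\infty(\overline\om)$, supported in $\{\E^{-2L}<\rho<\E^{-L}\}$, such that
\begin{equation}\label{ratio}
|v_L|_{m+1,1}\gtrsim L\,\|\Delta_kv_L\|_{m-1,(k)} .
\end{equation}
Fix $g\in C_c^\infty(1,2)$, $g\ne0$, and let $G(t)=g(-t/L)$. Below, $G$ and its derivatives are evaluated at $t=\log\rho$.

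At a vertex, choose $k$ such that $\nu=m-1/2\in\Lambda_k$, and let $v_L=G\,H_\nu^k$. Then $\Delta_kv_L=\rho^{-2}(G''+(2\nu+1)G')H^k_\nu$, so that $\|\Delta_kv_L\|_{m-1,(k)}\ls L^{-1/2}$. As $\nu$ is not an integer, $\|\pa_\rho^{m+1}v_L\|_{0,1}\gtrsim L^{1/2}$. This gives \eqref{ratio}.

At an edge with $m=j\al_e$, take $k=0$. Write the function \eqref{logsing} as $S_j=P\log\rho+\Psi$, where $P=\Im\,\zeta^m$. Both $P$ and $\Psi$ are homogeneous of degree $m$ and vanish on the two sides. The plane Laplacian $Q=\Delta S_j$ is a polynomial of degree $m-2$. For $y=GP+G'\Psi$, we compute
\begin{gather*}
\Delta y=G'Q+\rho^{-2}\big(G''P+(G'''+2mG'')\Psi\big),\\
\pa_\rho^{m+1}y=\rho^{-1}\big(m!\,G'\sin m\phi+O(L^{-2})\big).
\end{gather*}
Since $D^{m-1}Q=0$, we get $|\Delta y|_{H^{m-1}}\ls L^{-3/2}$, whereas $|y|_{H^{m+1}}\gtrsim L^{-1/2}$. The derivatives of $y$ of order at most $m$ are bounded, so their $L^2$ norms are $O(\E^{-L})$. Hence $v_L=r^{-1/2}y$ satisfies \eqref{ratio}, because $\Delta_0v_L=r^{-1/2}(\Delta y+y/(4r^2))$.

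Now suppose that the estimate holds, with $\dim Y^h\le M$. Let $W$ be spanned by $v_L,v_{2L},\dots,v_{2^ML}$. The supports are disjoint, so \eqref{ratio} holds for all the elements of $W$. Let $\mathcal N_h(v)$ be the distance from $v$ to the discontinuous piecewise $\mathbb P_m$ functions, in the broken $|\cdot|_{1,1}$ semi-norm. This is a Hilbert semi-norm, which vanishes on $V_k^h$. Taylor's formula on each triangle, and the equivalence of norms on $\mathbb P_{m+1}/\mathbb P_m$, give
\[
\mathcal N_h(v)\ge(c-C_Wh)\,h^m\,|v|_{m+1,1}\qquad\forall v\in W,
\]
with $c>0$ independent of $W$. As $\dim W>M$, some non-zero $v\in W$ is $\mathcal N_h$-orthogonal to $Y^h$. Its distance to $V_k^h+Y^h$ is then at least $\mathcal N_h(v)$. Letting $h\to0$, we obtain $c\ls C/L$, which is false for large $L$.
\end{pf}

\section{Conclusion}

The two angular derivatives in \eqref{old} are not required by the FSCM. Most of this regularity is dispensed with by a sharper analysis, and the rest by raising the threshold to the order $h^{-1}$. More generally, a fixed finite family of singular functions restores the full order of $\mathbb P_m$ elements on quasi-uniform meshes, in all the Fourier modes at once.

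When $m\notin\cE$, the regularity asked of the data is the least possible. When $m\in\cE$, we ask for an arbitrarily small excess. Theorem~\ref{th:exc} shows that $H^{m-1}(\Om)$ is then insufficient if $m$ is a multiple of some $\al_e$ or lies in some $\cE_c$; it does not cover the other exceptional values.

As for implementation, we have assumed that the integrals in the discrete equations are exact. We have not studied the conditioning of \eqref{galerkin}. The spaces $\cS^e_m$ were chosen for their simple description and need not be minimal; for instance, $B_h$ annihilates the polynomials that they contain.

\end{document}
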